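\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Semiclassical low energy scattering for exponentially decaying potentials via a monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the operator $H(\hbar)=-\hbar^2\frac{d^2}{dx^2}+V(\cdot;\hbar)$ on the line, where $V$ is positive and decays exponentially. Costin, Donninger, Schlag and Tanveer found representations of its Jost functions, scattering matrix and spectral measure in which all energy derivatives are controlled uniformly as the energy and $\hbar$ tend to zero. We give a short proof of their three theorems. One monotone quadratic form shows that the Jost solution has no zeros for complex energies near the real axis and bounds its logarithm there. Cauchy's inequality then yields all derivative bounds. The proof uses no special functions and no turning point analysis, and it needs only one derivative of $V$.
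\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scattering theory of
$$ H(\hbar)f(x):=-\hbar^2f''(x)+V(x;\hbar)f(x),\qquad x\in\R, $$
at an energy $E^2$, when $E>0$ and $\hbar>0$ are both small and unrelated to each other. We assume that $V(\cdot;\hbar)\in C^1(\R)$ is positive and that there are constants $a,\mu,M>0$ such that, uniformly in small $\hbar$,
\begin{equation}
\label{eq:H}\tag{H}
V(0;\hbar)\simeq 1,\qquad |V'|\leq MV\ \text{ on }\R,\qquad \pm V'\leq-\mu V\ \text{ for }\pm x\geq a.
\end{equation}
In particular, $e^{-M|x|}\lesssim V(x;\hbar)\lesssim e^{-\mu|x|}$.

The problem was solved by Costin, Donninger, Schlag and Tanveer \cite{CDST}. Their motivation was the Regge--Wheeler equation at large angular momentum, whose potential decays exponentially at the event horizon, see \cite{DSS}. They reduce the equation to a perturbed Bessel equation by Liouville--Green transforms. They then build and match fundamental systems in four regimes, carrying derivatives of every order through Volterra equations with Bessel and Airy kernels. We know of no other proof of their theorems. Our purpose is to replace this construction by a single differential inequality.

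For one-dimensional scattering in general we refer to \cite{DT}, and for the semiclassical limit at fixed energy to \cite{Ramond}. Inverse square potentials are treated in \cite{CSST}. For black hole potentials, which are analytic near infinity, resonance free regions at low energy and large angular momentum have been obtained by complex scaling, see Bony and H\"afner \cite{BH} and Stucker \cite{Stucker}, who both build on Zworski \cite{Zworski}. That method uses the analyticity of $V$, which is not assumed here.

The quadratic form we use is made of known parts. Its main term is Sonin's function \cite[\S7.31]{Szego}. In relativity this term is the frequency-localized red-shift current of Dafermos and Rodnianski with weight $1/V$, and our cutoff term is a version of their current $Q^h$; see \cite{DR} and \cite[\S6.1]{DRS}. Red-shift estimates at complex frequencies appear in \cite{Warnick}, and pointwise energies for one-dimensional semiclassical problems in \cite{CD,DSh}. What we add is the observation that, for the Jost solution at complex $E$, such a form confines the logarithmic derivative to a disc, and that the theorems of \cite{CDST} follow from this.

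\subsection{The assumptions on the potential}
\label{sec:assumptions}
In \cite{CDST} the potential is positive and smooth, and all its $x$-derivatives are continuous in $(x,\hbar)$ up to $\hbar=0$. For large $\pm x$ it equals $V_\pm(e^{-|x|};\hbar)$, where $V_\pm$ has the same regularity on $[0,1]$ and vanishes at $0$. From \cite[\S2.2]{CDST} on, the potential is normalized to $e^{-x}[1+O(e^{-x})]$. This presupposes that the zero of $V_\pm$ is simple, uniformly in $\hbar$. That condition is not listed in the theorems there, but some such condition is needed: in Appendix~\ref{sec:flat} we show that the conclusion can fail if $V_\pm$ vanishes to infinite order.

Hypothesis \eqref{eq:H} covers simple zeros, and zeros of any fixed finite order as well. Indeed, let $V_\pm(s;\hbar)=s^{n_\pm}U_\pm(s;\hbar)$ with $n_\pm\geq1$, where $U_\pm$ and $\partial_sU_\pm$ are continuous in $(s,\hbar)$ and $U_\pm(0;0)>0$. Then, with $s=e^{-|x|}$,
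$$ \mp V'/V=n_\pm+s\,\partial_sU_\pm/U_\pm\longrightarrow n_\pm\qquad(x\to\pm\infty) $$
uniformly in small $\hbar$. On compact sets, \eqref{eq:H} follows from continuity and positivity.

\subsection{Notations and conventions}
Primes denote $x$-derivatives, and $W(f,g):=fg'-f'g$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the constants in \eqref{eq:H}, unless we say otherwise. We often suppress the arguments $E$ and $\hbar$, and we put
$$ \alpha:=\sqrt{\tfrac{\hbar^2}{4}+4E^2},\qquad c:=\sqrt{V(0;\hbar)-E^2}. $$
We write $\cA$ for the class of functions $A(E;\hbar)$ on $(0,E_0)\times(0,\hbar_0)$ that are smooth in $E$ and obey
$$ |\partial_E^\ell A(E;\hbar)|\leq C_\ell\hbar^{-\ell}\qquad\text{for all }\ell\in\mathbb{N}_0, $$
with $C_\ell$ independent of $E$ and $\hbar$.

\subsection{The scattering matrix}
The Jost solutions $f_\pm(x,E;\hbar)$ solve $H(\hbar)f_\pm=E^2f_\pm$ and behave like $e^{\pm iEx/\hbar}$ as $x\to\pm\infty$. The scattering matrix is determined by the transmission and reflection amplitudes $t$ and $r$, which are defined by
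\begin{equation}
\label{eq:tr}
\overline{f_-}=tf_++rf_-.
\end{equation}
The main result is the following form of \cite[Theorem 1.1]{CDST}.

\begin{theorem}
\label{thm:jost}
Assume \eqref{eq:H}. There are $E_0,\hbar_0>0$ such that, for $E\in(0,E_0)$ and $\hbar\in(0,\hbar_0)$,
\begin{align*}
f_\pm(0,E;\hbar)&=\alpha^{\frac12}e^{\frac1\hbar(S_\pm+iT_\pm)},\\
f_\pm'(0,E;\hbar)&=\mp\alpha^{\frac12}\hbar^{-1}c\,e^{\frac1\hbar(S_\pm+iT_\pm)}
\Big[1+\hbar\sigma_\pm-\frac{iE}{\alpha c}\,e^{-\frac2\hbar S_\pm}\Big].
\end{align*}
The functions $c$, $S_\pm$, $T_\pm$, $\sigma_\pm$ and $\frac{E}{\alpha c}$ are real-valued and belong to $\cA$. Moreover,
$$ c\gtrsim1,\qquad S_\pm\gtrsim1,\qquad T_\pm\gtrsim E\,\big|\log\big(\tfrac{\hbar^2}{4}+4E^2\big)\big|. $$
\end{theorem}

From it we deduce \cite[Theorem 1.2]{CDST}.

\begin{theorem}
\label{thm:scat}
In the setting of Theorem~\ref{thm:jost}, let $S:=S_++S_-$ and $T:=T_++T_-$. Then
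$$ t=\tau\,\tfrac{E}{E+\hbar}\,e^{-\frac1\hbar(S+iT)}[1+\hbar\sigma_t],\qquad
r=e^{-\frac{2i}{\hbar}T_-}[1+\hbar\sigma_r], $$
where $\tau,\sigma_t,\sigma_r\in\cA$ and $|\tau|\simeq1$.
\end{theorem}

We compare these statements with the original ones.
\begin{itemize}
\item Theorem 1.1 of \cite{CDST} allows a prefactor $\gamma_+$ with $|\gamma_+|\simeq1$ and four error terms. We obtain it with $\gamma_+=1$, $\sigma_1=\sigma_2=0$, $\sigma_3=\sigma_+$, $\sigma_4=-\frac{iE}{\alpha c}$ and $c_+=c$. Likewise, the prefactor $\rho$ of $r$ in \cite[Theorem 1.2]{CDST} is $1$ here.
\item In \cite{CDST} the formula for $f_+'$ is printed without the minus sign. This is a harmless slip, since $|f_+|$ decreases under the barrier.
\item The statement in \cite{CDST} determines $S_+$ up to $O(\hbar)$, so our $S_+$ agrees with theirs to that accuracy; see also Remark~\ref{rem:action}. Our $T_+/\hbar$ is the argument of $e^{-iEx/\hbar}f_+$, followed continuously from $x=\infty$ to $x=0$.
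\item On the way to their theorems, the authors of \cite{CDST} approximate $f_+(x)$ by Bessel and Airy functions. We neither use nor reprove those intermediate results.
\end{itemize}

\subsection{The spectral measure}
For $x'\leq x$ the semiclassical spectral measure is
$$ e(x,x',E;\hbar):=\im\frac{f_-(x',E;\hbar)f_+(x,E;\hbar)}{W(f_-,f_+)}. $$
The last sentence of the next theorem is \cite[Theorem 1.3]{CDST}.

\begin{theorem}
\label{thm:spec}
In the setting of Theorem~\ref{thm:jost}, there is a positive $\beta\in\cA$ with $\beta\simeq1$ such that
\begin{equation}
\label{eq:spec}
e(0,0,E;\hbar)=-\hbar\,\beta\,\frac{E}{\alpha}\Big[e^{-\frac2\hbar S_+}+e^{-\frac2\hbar S_-}\Big].
\end{equation}
In particular, $e(0,0,E;\hbar)=\gamma\hbar e^{-\frac2\hbar\tilde S}$ with real-valued $\gamma,\tilde S\in\cA$ and $\tilde S\gtrsim1$.
\end{theorem}

\section{Preliminary transformations}

Hypothesis \eqref{eq:H} is invariant under $x\mapsto-x$, and this reflection exchanges $f_+$ and $f_-$. Until Section~\ref{sec:final} we therefore consider only $f:=f_+$ on $x\geq0$.

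\subsection{Complex energies}
Fix $\omega_0>0$, independent of $\hbar$, with $V\geq\omega_0^2$ on $[0,a]$, and set
$$ b:=a+2\omega_0^{-\frac12},\qquad \chi(x):=\max\{b-x,0\}^2. $$
Then $\chi\in C^1$, $|\chi'|=2\sqrt\chi$, and $\chi\geq4/\omega_0$ on $[0,a]$. Choose $E_0$ with $16E_0^2\leq V$ on $[0,b]$, and let
$$ \Omega:=\{E\in\C:\ |E|<2E_0,\ |\im E|<\tfrac{\mu\hbar}{8}\}. $$
Thus
\begin{equation}
\label{eq:small}
|E|\leq\tfrac12\sqrt{V(x)}\qquad\text{for }E\in\Omega,\ x\in[0,b].
\end{equation}
We take $\hbar_0$ small compared to $E_0$, and we decrease both constants finitely many times below.

\begin{lemma}
\label{lem:class}
The class $\cA$ is an algebra. It is closed under complex conjugation and under inversion of elements with $|A|\gtrsim1$. It contains $E/\alpha$, $\hbar/\alpha$ and $\hbar\log\alpha$. It also contains every function that is holomorphic in $E\in\Omega$ and bounded there uniformly in $\hbar$.
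\end{lemma}

\begin{proof}
The closure properties follow from the product and quotient rules. The three listed functions are bounded, and $\hbar\partial_E$ maps each of $E/\alpha$, $\hbar/\alpha$, $\log\alpha$ to a polynomial in $E/\alpha$ and $\hbar/\alpha$. The last claim is Cauchy's inequality, because $\Omega$ contains the open disc of radius $\mu\hbar/8$ about each $E\in(0,E_0)$.
\end{proof}

\subsection{Reduction to a first order system}
In terms of $u:=e^{-iEx/\hbar}f$ and $v:=\hbar u'$, the equation $H(\hbar)f=E^2f$ reads
\begin{equation}
\label{eq:system}
\hbar u'=v,\qquad \hbar v'=Vu-2iEv.
\end{equation}
The next lemma is the standard construction of the Jost solution, cf.~\cite{DT}. It makes no claim of uniformity in $\hbar$.

\begin{lemma}
\label{lem:exist}
For each $x\geq0$ the functions $u(x)$ and $v(x)$ extend holomorphically to $E\in\Omega$. The extensions solve \eqref{eq:system}, and $u\to1$ and $|v|^2/V\to0$ as $x\to\infty$.
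\end{lemma}

\begin{proof}
Let $D(y):=\int_0^ye^{2iEs/\hbar}ds$ and consider
$$ u(x)=1+\hbar^{-2}\int_x^\infty D(y-x)V(y)u(y)\,dy. $$
For $0\leq x\leq y$ and $E\in\Omega$ we have $|D(y-x)|V(y)\lesssim ye^{-3\mu y/4}$. Hence the $n$-th term of the Volterra series is at most $(C\hbar^{-2})^n/n!$. The sum $u$ is bounded, holomorphic in $E$, and tends to $1$ as $x\to\infty$. Differentiation gives
$$ v(x)=-\hbar^{-1}\int_x^\infty e^{2iE(y-x)/\hbar}V(y)u(y)\,dy, $$
and then \eqref{eq:system}. Since $V(y)\leq e^{-\mu(y-x)}V(x)$ for $y\geq x\geq a$, we get $|v(x)|\leq C_\hbar V(x)$ for $x\geq a$.
\end{proof}

\section{The monotonicity formula}

The following proposition is the heart of the proof. It holds on the whole half-line, on both sides of the turning point and for all sizes of $E/\hbar$.

\begin{proposition}
\label{prop:main}
Let $E\in\Omega$. Then $u$ has no zeros on $[0,\infty)$, and $q:=v/u$ satisfies
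\begin{equation}
\label{eq:disc}
\frac{|q|^2}{V}+\chi\re q\leq1-\frac1{|u|^2}.
\end{equation}
Consequently,
\begin{enumerate}
\item $|q|\lesssim\sqrt V$ on $[0,\infty)$,
\item $|u|\gtrsim1$ on $[0,\infty)$ and $|u|\geq1$ on $[b,\infty)$,
\item $\re q\leq\omega_0/4$ on $[0,a]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P:=\re(v\bar u)$. We show that
$$ G:=|u|^2-\frac{|v|^2}{V}-\chi P $$
is nonincreasing. By \eqref{eq:system} we have $\hbar(|u|^2)'=2P$ and $\hbar(|v|^2)'=2VP+4(\im E)|v|^2$. Hence
$$ -G'=\Big(\frac{4\im E}{\hbar}-\frac{V'}{V}\Big)\frac{|v|^2}{V}+\chi P'+\chi'P. $$
On $[0,b]$, Eqs.~\eqref{eq:system} and \eqref{eq:small} give
$$ \hbar P'=V|u|^2+|v|^2-\re(2iEv\bar u)\geq\tfrac12\big(V|u|^2+|v|^2\big). $$
Furthermore,
$$ |\chi'P|\leq2\sqrt\chi\,|u||v|\leq\frac{\chi V}{2\hbar}|u|^2+2\hbar\frac{|v|^2}{V}. $$
When we combine these estimates the terms with $|u|^2$ cancel, and we obtain
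$$ -G'\geq\Big(-\frac\mu2-\frac{V'}{V}+\frac{\chi V}{2\hbar}-2\hbar\Big)\frac{|v|^2}{V}\qquad\text{on }[0,\infty). $$
The bracket is at least $\frac\mu2-2\hbar$ for $x\geq a$, and at least $\frac{2\omega_0}{\hbar}-\frac\mu2-M-2\hbar$ for $x\leq a$. Both numbers are positive for small $\hbar$. So $G$ is nonincreasing, and $G\to1$ at infinity by Lemma~\ref{lem:exist}. Therefore $G\geq1$.

At a zero of $u$ we would have $G\leq0$, so there is none. Dividing $G\geq1$ by $|u|^2$ gives \eqref{eq:disc}. It implies $|q|^2\leq V+\chi V|q|$, hence $|q|\leq\sqrt V+\chi V$, which proves (1). It also implies $|u|^{-2}\leq1+\chi|q|$ and $\chi\re q\leq1$, which prove (2) and (3).
\end{proof}

\section{The Jost function}

Since $\hbar u'=qu$ and $u\to1$ at infinity, we have
\begin{equation}
\label{eq:Psi}
f(0)=u(0)=e^{\Psi/\hbar},\qquad \Psi:=-\int_0^\infty q\,dx.
\end{equation}
By Proposition~\ref{prop:main}(1) and the integrability of $\sqrt V$, the function $\Psi$ is holomorphic and uniformly bounded in $\Omega$. Thus $\Psi\in\cA$. For $E\in(0,E_0)$ we define
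\begin{equation}
\label{eq:ST}
S_+:=\re\Psi-\tfrac\hbar2\log\alpha,\qquad T_+:=\im\Psi.
\end{equation}
By Lemma~\ref{lem:class}, both functions lie in $\cA$, and \eqref{eq:Psi} is the first formula of Theorem~\ref{thm:jost}. It remains to compute $f'(0)$ and to bound $S_+$ and $T_+$ from below. For this we use
$$ m:=-\hbar f'/f=-iE-q. $$
For real $E$, the quantity $\im(\hbar f'\bar f)$ is independent of $x$ and equals $E$ at infinity. Hence
\begin{equation}
\label{eq:flux}
\im m=-E/|f|^2.
\end{equation}

\subsection{The logarithmic derivative under the barrier}
Let $\omega(x):=\sqrt{V(x)-E^2}$ be the principal root, so that $\omega(0)=c$.

\begin{lemma}
\label{lem:barrier}
For $E\in\Omega$ and $x\in[0,a]$ we have $|m(x)-\omega(x)|\lesssim\hbar+e^{-\omega_0(a-x)/(2\hbar)}$.
\end{lemma}

\begin{proof}
The Riccati equation $\hbar m'=m^2-\omega^2$ shows that $\delta:=m-\omega$ solves $\hbar\delta'=(m+\omega)\delta-\hbar\omega'$. Therefore
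$$ \delta(x)=\delta(a)e^{-\frac1\hbar\int_x^a(m+\omega)}+\int_x^ae^{-\frac1\hbar\int_x^y(m+\omega)}\omega'(y)\,dy. $$
On $[0,a]$ we have $\re\omega\geq\sqrt{\re(\omega^2)}\geq\frac{\sqrt3}{2}\omega_0$ by \eqref{eq:small}, and $\re m\geq-\frac{\omega_0}{4}-\frac{\mu\hbar}{8}$ by Proposition~\ref{prop:main}(3). So $\re(m+\omega)\geq\omega_0/2$ for small $\hbar$. Since $\delta(a)$ and $\omega'$ are $O(1)$, the claim follows.
\end{proof}

\subsection{The phase}

\begin{lemma}
\label{lem:phase}
If $E_0$ and $\hbar_0$ are small enough, then $T_+\gtrsim E|\log\alpha^2|$ for $E\in(0,E_0)$.
\end{lemma}

\begin{proof}
Let $p:=|f|^2=|u|^2$. By \eqref{eq:Psi} and \eqref{eq:flux},
$$ T_+=E\int_0^\infty\Big(1-\frac1p\Big)dx. $$
Since $V\gtrsim e^{-Mx}$, there is an $X=M^{-1}|\log\alpha^2|-O(1)$ such that $V\geq2\alpha^2$ on $[0,X]$. For small $\alpha$ we have $X\geq b$, so the integrand is nonnegative on $[X,\infty)$ by Proposition~\ref{prop:main}(2). On $[0,X]$ we have $V-E^2\geq\alpha^2\geq\hbar^2/4$, and hence
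$$ p''=2|f'|^2+2\hbar^{-2}(V-E^2)p\geq\tfrac12p\gtrsim1. $$
Let $x_0$ be a point where $p$ attains its minimum over $[0,X]$. Taylor's formula gives $p(x)\gtrsim1+(x-x_0)^2$ on $[0,X]$, so $\int_0^Xp^{-1}dx\lesssim1$. Thus $T_+\geq E(X-O(1))$, which proves the claim for small $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jost}}
The function $c$ is holomorphic in $\Omega$ with $|c|\simeq1$. By Lemma~\ref{lem:barrier}, $(m(0)-c)/(\hbar c)$ is holomorphic and uniformly bounded in $\Omega$. So Lemma~\ref{lem:class} yields $c,\frac{E}{\alpha c}\in\cA$ and
\begin{equation}
\label{eq:m}
m(0)\in c\,(1+\hbar\cA).
\end{equation}
Now let $E\in(0,E_0)$, and let $\sigma_+\in\cA$ be the real part of $(m(0)-c)/(\hbar c)$. Since $|f(0)|^2=\alpha e^{2S_+/\hbar}$, Eq.~\eqref{eq:flux} gives
$$ m(0)=c\Big[1+\hbar\sigma_+-\frac{iE}{\alpha c}\,e^{-\frac2\hbar S_+}\Big]. $$
As $f'(0)=-\hbar^{-1}m(0)f(0)$, this is the second formula of the theorem. Next, $\alpha<1$, Proposition~\ref{prop:main}(2) and Lemma~\ref{lem:barrier} imply
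$$ S_+\geq\hbar\log|u(0)|=\hbar\log|u(a)|+\int_0^a\re m\,dx\geq\int_0^a\sqrt{V-E^2}\,dx-O(\hbar)\gtrsim1. $$
The bound on $T_+$ is Lemma~\ref{lem:phase}. The statements about $f_-$ follow by reflection. \qed

\begin{remark}
\label{rem:action}
For any fixed $A\geq b$, Lemma~\ref{lem:barrier} applies with $A$ in place of $a$ once $\alpha$ is small enough. Moreover, $|q|\leq\sqrt V$ on $[b,\infty)$ by \eqref{eq:disc}. Letting first $\alpha\to0$ and then $A\to\infty$ in \eqref{eq:Psi} and \eqref{eq:ST}, we find that $S_+-\int_0^\infty\sqrt{V-E^2}\,\mathbf{1}_{V>E^2}\,dx\to0$ as $(E,\hbar)\to0$. So $S_+$ is the classical action to leading order.
\end{remark}

\section{The scattering matrix and the spectral measure}
\label{sec:final}

\subsection{The Wronskian}
From now on $E\in(0,E_0)$, and the Jost solutions are evaluated at $x=0$. Put $m_\pm:=\mp\hbar f_\pm'/f_\pm$. Then
\begin{equation}
\label{eq:W}
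W(f_-,f_+)=-\hbar^{-1}f_-f_+(m_++m_-),\qquad W(\overline{f_-},f_+)=-\hbar^{-1}\overline{f_-}f_+(m_++\overline{m_-}).
\end{equation}
By \eqref{eq:m} and its reflected version, both $m_++m_-$ and $m_++\overline{m_-}$ belong to $2c\,(1+\hbar\cA)$. By Lemma~\ref{lem:class}, products and quotients of elements of $1+\hbar\cA$ again lie in $1+\hbar\cA$ if $\hbar_0$ is small.

\subsection{Proof of Theorem \ref{thm:scat}}
We take the Wronskian of \eqref{eq:tr} with $f_-$ and with $f_+$, and use $W(f_-,\overline{f_-})=2iE/\hbar$. Together with \eqref{eq:W} and Theorem~\ref{thm:jost}, this gives
\begin{align*}
t&=\frac{2iE/\hbar}{W(f_-,f_+)}=-\frac{iE}{\alpha c}\,e^{-\frac1\hbar(S+iT)}\,\frac{2c}{m_++m_-},\\
r&=\frac{W(\overline{f_-},f_+)}{W(f_-,f_+)}=e^{-\frac{2i}{\hbar}T_-}\,\frac{m_++\overline{m_-}}{m_++m_-}.
\end{align*}
The last factor in each line lies in $1+\hbar\cA$. The theorem follows with $\tau:=-i(E+\hbar)/(\alpha c)$, which belongs to $\cA$ and satisfies $|\tau|\simeq1$. \qed

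\subsection{Proof of Theorem \ref{thm:spec}}
By \eqref{eq:W},
$$ e(0,0,E;\hbar)=-\hbar\im\frac{1}{m_++m_-}=\hbar\,\frac{\im m_++\im m_-}{|m_++m_-|^2}. $$
Since $\im m_\pm=-\frac E\alpha e^{-2S_\pm/\hbar}$, this is \eqref{eq:spec} with $\beta:=|m_++m_-|^{-2}$. Now choose a constant $\tilde S>0$ with $S_\pm\geq2\tilde S$. Then
$$ \big|(\hbar\partial_E)^\ell e^{-\frac2\hbar(S_\pm-\tilde S)}\big|\leq C_\ell\hbar^{-\ell}e^{-\frac2\hbar\tilde S}\leq C_\ell', $$
so $\gamma:=-\beta\frac E\alpha\sum_\pm e^{-\frac2\hbar(S_\pm-\tilde S)}$ belongs to $\cA$. \qed

\appendix

\section{Potentials that are flat at infinity}
\label{sec:flat}

This appendix is not used in the proofs above. It justifies the claim in Section~\ref{sec:assumptions} that the nondegeneracy assumed implicitly in \cite{CDST} cannot simply be dropped. The representation of $f_+(0)$, either in Theorem~\ref{thm:jost} or in \cite[Theorem 1.1]{CDST}, implies for small $\hbar$ that
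\begin{equation}
\label{eq:poly}
\big|\partial_E\log|f_+(0,E;\hbar)|\big|\leq C\hbar^{-2},\qquad E\in(0,E_0).
\end{equation}
Potential wells at arbitrarily low energies destroy this bound, by the familiar mechanism of shape resonances.

\begin{proposition}
There is a positive $V\in C^\infty(\R)$, independent of $\hbar$, with the following properties. For large $\pm x$ it equals $V_\pm(e^{-|x|})$, where $V_\pm\in C^\infty([0,1])$ and $V_\pm(0)=0$. For every choice of $E_0,C>0$, the bound \eqref{eq:poly} fails for all sufficiently small $\hbar$.
\end{proposition}

\begin{proof}
Take a smooth $\psi\geq0$ supported in $[-5,1]$, with $\psi\geq1$ on $[-4,0]$, $\psi(-3)=1$, $\psi\geq3$ on $[-2,0]$, and $\int_0^1\psi<1$. Let
$$ V(x):=\sum_{j\in\mathbb{Z}}e^{-j^2}\psi(x-4j). $$
Then $V>0$, and all derivatives of $V$ decay faster than any exponential. Hence $V_\pm(s):=V(\mp\log s)$ is smooth on $[0,1]$ and flat at $0$. Given $E_0$, put $L:=4n$ and $\epsilon^2:=e^{-n^2}$, where $n$ is so large that $2\epsilon<E_0$ and
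$$ \min_{[0,L]}V=\epsilon^2,\qquad V\geq3\epsilon^2\ \text{ on }[L-2,L],\qquad\int_L^\infty V\,dx\leq\epsilon^2. $$
We keep $n$ fixed, let $\hbar\to0$, and write $\kappa:=\epsilon/\hbar$. Constants may now depend on $n$.

For $E>0$, the function $\phi_E:=E^{-1}\im\big(\overline{f_+(0)}f_+\big)$ is the solution of $H(\hbar)\phi=E^2\phi$ with $\phi(0)=0$ and $\hbar\phi'(0)=1$. Its energy $F_E:=(\hbar\phi_E')^2+E^2\phi_E^2$ tends to $|f_+(0,E)|^2$ as $x\to\infty$, and $|F_E'|=|2V\phi_E\phi_E'|\leq VF_E/(\hbar E)$. Therefore
\begin{equation}
\label{eq:tail}
e^{-2\kappa}\leq|f_+(0,E)|^2/F_E(L)\leq e^{2\kappa}\qquad\text{for }E\geq\epsilon/2.
\end{equation}

Let $E_*^2$ be the lowest Dirichlet eigenvalue of $H(\hbar)$ on $[0,L]$, and let $\phi_*:=\phi_{E_*}$. The variational principle shows that $E_*\to\epsilon$. For small $\hbar$ we thus have $\phi_*''\geq\kappa^2\phi_*$ on $[L-2,L]$, and so $\phi_*(x)\geq|\phi_*'(L)|\kappa^{-1}\sinh(\kappa(L-x))$ there. Hence
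$$ \int_0^L\phi_*^2\,dx\gtrsim\kappa^{-3}e^{4\kappa}\phi_*'(L)^2. $$
Now let $E:=E_*-\hbar^2$. Then $\phi_E>0$ on $(0,L]$, and
$$ (\phi_E'\phi_*-\phi_E\phi_*')'=(E_*+E)\phi_E\phi_*. $$
It follows that $\phi_E/\phi_*$ increases from the value $1$ at $x=0$, and then that
$$ \phi_E(L)|\phi_*'(L)|\geq(E_*+E)\int_0^L\phi_*^2\,dx. $$
Since $F_E(L)\geq E^2\phi_E(L)^2$ and $F_{E_*}(L)=\hbar^2\phi_*'(L)^2$, we obtain $F_E(L)\geq e^{7\kappa}F_{E_*}(L)$ for small $\hbar$. By \eqref{eq:tail},
$$ |f_+(0,E)|^2\geq e^{3\epsilon/\hbar}|f_+(0,E_*)|^2. $$
As $E_*-E=\hbar^2$, this contradicts \eqref{eq:poly} for small $\hbar$.
\end{proof}

\end{document}
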